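\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hpg}[5]{{}_{#1}\mathrm{F}_{\!#2}\!\left(\left.{#3 \atop #4}\right| #5 \right)}
\newcommand{\hpgo}[2]{{}_{#1}\mathrm{F}_{\!#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propose}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Darboux evaluations for all primitive algebraic $\hpgo32$-functions, and hypergeometric products of Rogers--Ramanujan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
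A Darboux evaluation writes an algebraic hypergeometric function in terms of radical functions on a covering curve. Vidunas found such evaluations for representative $\hpgo32$-functions with the projective monodromy $\PSL(2,\FF_7)$. We give coverings of least degree, with explicit bases of radical solutions, for all third order hypergeometric equations with finite primitive monodromy. For $\PSL(2,\FF_7)$ we describe the divisors of the evaluations for all parameter values. As an application, exactly 43 series $\hpgo{n}{n-1}$ with $n\ge3$ and primitive monodromy become products of Rogers--Ramanujan type when the argument is a Hauptmodul of an arithmetic triangle group.
\end{abstract}

\section{Introduction}

A suitable substitution can turn an algebraic hypergeometric function into a product of powers of polynomials. For instance, with $s=4u^3-3u-1$ and $u$ near $1$,
\begin{equation}\label{eq:ex1}
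\hpg32{\frac5{18},\frac{11}{18},\frac{17}{18}}{\frac56,\ \frac43}{\frac{s(s+2)^3}{(2s+1)^3}}
=\frac{2(2s+1)^{5/6}}{s+2}\left(\frac{9u}{(2u+1)^2}\right)^{1/3}.
\end{equation}
With the polynomials $P,Q,R$ of degrees $7,8,2$ given in (\ref{eq:PQR}) and $\xi$ near $0$,
\begin{equation}\label{eq:ex2}
\hpg32{\frac7{12},\frac56,\frac{13}{12}}{\frac75,\ \frac85}{\frac{62208\,\xi P^5}{25R^2Q^4}}
=\Big(\frac P4\Big)^{-3}\Big(\frac R4\Big)^{7/6}\Big(\frac Q4\Big)^{7/3}.
\end{equation}
The projective monodromy groups here are the Hessian group of order 216 and the Valentiner group $A_6$.

Vidunas calls such formulas \emph{Darboux evaluations}. He obtained them for the tetrahedral, octahedral and icosahedral $\hpgo21$-functions in \cite{V13}. In \cite{V18} he treated the $\hpgo32$-functions with the projective monodromy $\PSL(2,\FF_7)$, giving three coverings of degree 24 and sample evaluations. The sequel \cite{V18b} gives dihedral evaluations of degree 21 for the same group. This group accounts for three of the eleven primitive cases of order three in the Beukers--Heckman list \cite{BH}. The imprimitive cases are of a more elementary nature; see \cite{KN}, \cite{Maier}.

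Call a covering $B\to\PP^1$ a \emph{complete Darboux covering} if the pulled-back equation has a basis of radical solutions. (A function is \emph{radical} if some power of it is a rational function on $B$.) Our main result covers all eleven cases.

\begin{theorem}\label{th:A}
Let $E$ be a third order hypergeometric equation with finite primitive monodromy group, and let $G$ be its projective monodromy group. The least degree of a complete Darboux covering for $E$ is
\[
9,\ 12,\ 24,\ 24,\ 72\qquad\text{for}\qquad |G|=36,\ 60,\ 168,\ 216,\ 360,
\]
respectively. For the equations in Table $\ref{t:types}$ with $|G|\neq168$, coverings of these degrees and bases of radical solutions are given in \S\S$\ref{sec:LH}$--$\ref{sec:IV}$. Together with the formulas of \cite{V18} and the operators of \S$\ref{sec:types}$, they give an explicit radical basis for every $E$, on a curve of genus at most $3$.
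\end{theorem}

The closest earlier work on the other eight cases is Kato's determination of the plane curves parametrized by their solutions \cite{K98}, \cite{K06}. The connection between Wiman's sextic and a third order equation goes back to Lachtin \cite{Lachtin}. We use such invariant curves, and add the coverings and the radical expressions.

For $\PSL(2,\FF_7)$ we also pass from samples to all parameters.

\begin{theorem}\label{th:B}
Let $E$ have the projective monodromy $\PSL(2,\FF_7)$, with the local monodromy of projective order $7$ at $z=0$. On the Darboux curve of degree $24$, the three hypergeometric solutions at $z=0$ have the divisors described in Theorem $\ref{th:K}$. The number $N$ of their free zeroes is the piecewise linear function $(\ref{eq:NK})$ of the parameters. Up to a power factor, $N=0$ for exactly five equations, all of which appear in \cite{V18}. Evaluations of type {\rm(4A)} always vanish at some regular point.
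\end{theorem}

The last statement was suspected in \cite[\S6]{V18}.

Vidunas deduced from his evaluations that three $\hpgo32$-series in $1728/j(\tau)$ are infinite products of modulus 7; see also \cite{FM}. We find all identities of this kind, in all orders $n\ge3$. Let $q=e^{2\pi i\tau}$, $B_2(x)=x^2-x+\frac16$, and
\[
E_{M,g}=q^{MB_2(g/M)/2}\prod_{k\ge0}(1-q^{Mk+g})(1-q^{Mk+M-g}),\qquad 0<g\le M/2 .
\]
A \emph{product of Rogers--Ramanujan type} is a function $C\prod_g E_{M,g}^{\,c_g}$ with some $M$, $C\ne0$ and $c_g\in\CC$.

\begin{theorem}\label{th:C}
Let $\Gamma$ be a triangle group commensurable with $\PSL(2,\ZZ)$. Let $z(\tau)$ be a Hauptmodul with the values $0,1,\infty$ at the vertices and $z(i\infty)=0$. Let $F$ be an $\hpgo{n}{n-1}$-series with $n\ge3$ and complex parameters, whose equation has irreducible primitive monodromy. If some $z^b(1-z)^cF(z)$ is a product of Rogers--Ramanujan type, then $F$ is one of the $43$ series in Table $\ref{t:43}$. Conversely, each of them gives such a product with the Hauptmodul shown there.
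\end{theorem}

Finiteness of the monodromy is not assumed here. One of the resulting identities is
\begin{equation}\label{eq:nandi}
\Big(\frac{z_2}{256}\Big)^{-1/28}\hpg32{-\frac1{28},\frac3{14},\frac{13}{28}}{\frac27,\ \frac67}{z_2}
=q^{-1/28}\!\!\prod_{m\equiv\pm2,\pm3,\pm4\ (14)}\frac1{1-q^m},
\end{equation}
with the Hauptmodul $z_2$ of (\ref{eq:haupt}). This product and its two companions are those of Nandi's partition identities \cite{TT}.

We do not construct minimal coverings for $n\ge4$. Nor do we classify evaluations without free zeroes for the groups not covered by Theorems \ref{th:B} and \ref{th:C}.

\section{Preliminaries}

We first fix notation and give a criterion for recognizing hypergeometric equations. Then we list the types of order three, bound the degree of Darboux coverings from below, and count zeroes of evaluations.

\subsection{Hypergeometric equations}

With $\theta=z\,d/dz$, let $E(a,b)$ denote the equation
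\[
\mathcal B(\theta)\,y=z\,\mathcal A(\theta)\,y,\qquad
\mathcal A(\theta)=\prod_{i=1}^n(\theta+a_i),\quad \mathcal B(\theta)=\prod_{j=1}^n(\theta-b_j).
\]
Its exponents are the $b_j$ at $z=0$, the $a_i$ at $z=\infty$, and $0,\dots,n-2,\gamma$ at $z=1$, where $\gamma=n-1-\sum a_i-\sum b_j$. We assume irreducibility, that is, $a_i+b_j\notin\ZZ$. The monodromy at $z=1$ is then a pseudo-reflection. If the monodromy group is finite, the $b_j$ are distinct modulo $\ZZ$, and a basis of solutions is
\[
f_j=z^{b_j}\,\hpg{n}{n-1}{a_1+b_j,\ \dots,\ a_n+b_j}{1+b_j-b_k\ \ (k\neq j)}{z}.
\]
The \emph{exponents} of an $n$-dimensional space of algebraic functions at a point are the $n$ different orders of its non-zero elements.

\begin{lemma}\label{th:recog}
Let $V$ be an $n$-dimensional space of germs of algebraic functions that continue holomorphically along all paths in $\CC\setminus\{0,1\}$. Suppose that $V$ is stable under continuation along loops. Then its exponents at $0,1,\infty$ sum to $\binom n2-w$ for an integer $w\ge0$. If they are termwise at least the exponents of $E(a,b)$, where $\gamma\notin\ZZ$, then $V$ is the solution space of $E(a,b)$.
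\end{lemma}
\begin{proof}
The Wronskian of $V$ is radical, so its divisor has degree $0$. This gives the first claim, with $w$ the number of its zeroes in $\CC\setminus\{0,1\}$. The exponents of $E(a,b)$ sum to $\binom n2$. So in the second claim all bounds are equalities and $w=0$. The equation of $V$ is thus singular only at $0,1,\infty$. The local monodromy at $z=1$ has finite order, so there are $n-1$ holomorphic solutions with the exponents $0,\dots,n-2$. Such an equation is hypergeometric \cite[\S2]{BH}.
\end{proof}

\subsection{The eleven types}\label{sec:types}

The following operations preserve the projective monodromy group:
\begin{enumerate}
\item[(i)] adding integers to the parameters;
\item[(ii)] the shift $(a,b)\mapsto(a-c,b+c)$, which multiplies solutions by $z^c$;
\item[(iii)] the interchange of $a$ and $b$, which replaces $z$ by $1/z$;
\item[(iv)] multiplying rational parameters by an integer prime to their denominators, which conjugates the monodromy representation by a field automorphism.
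\end{enumerate}
Up to (i)--(iv), there are eleven equations of order three with finite primitive monodromy \cite[Theorem 7.1, Table 8.3]{BH}, \cite{K06}. In our normalization they are the unprimed rows of Table \ref{t:types}. The types (K3), (K4), (K7) comprise the types (3A)--(3B), (4A)--(4B), (7A)--(7B) of \cite{V18}.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Type & $|G|$ & Orders at $0,1,\infty$ & $b$ & $a$ & Degree & Genus\\ \hline
L & 36 & $4,2,4$ & $0,\frac14,\frac34$ & $-\frac1{12},\frac16,\frac5{12}$ & 9 & 0\\ \hline
H1 & 216 & $3,3,4$ & $0,\frac13,\frac23$ & $-\frac1{36},\frac29,\frac{17}{36}$ & 24 & 0\\
H2 & 216 & $6,3,3$ & $0,\frac13,\frac12$ & $-\frac1{18},\frac5{18},\frac{11}{18}$ & 24 & 0\\
H3 & 216 & $6,3,4$ & $0,\frac12,\frac23$ & $-\frac1{12},\frac16,\frac5{12}$ & 24 & 1\\ \hline
I3 & 60 & $5,2,3$ & $0,\frac15,\frac25$ & $-\frac1{30},\frac3{10},\frac{19}{30}$ & 12 & 0\\
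I3$'$ & & & $0,\frac15,\frac35$ & $-\frac1{10},\frac7{30},\frac{17}{30}$ & &\\
I5 & 60 & $5,2,5$ & $0,\frac15,\frac25$ & $-\frac1{10},\frac3{10},\frac7{10}$ & 12 & 0\\ \hline
V4 & 360 & $5,2,4$ & $0,\frac15,\frac35$ & $-\frac1{60},\frac7{30},\frac{29}{60}$ & 72 & 2\\
V4$'$ & & & $0,\frac15,\frac25$ & $-\frac1{30},\frac{13}{60},\frac{43}{60}$ & &\\
V5 & 360 & $5,2,5$ & $0,\frac15,\frac35$ & $-\frac1{30},\frac16,\frac{17}{30}$ & 72 & 3\\
V5$'$ & & & $0,\frac15,\frac45$ & $-\frac16,\frac1{30},\frac{19}{30}$ & &\\ \hline
K3 & 168 & $7,2,3$ & $0,\frac17,\frac37$ & $-\frac1{42},\frac{13}{42},\frac9{14}$ & 24 & 0\\
K4 & 168 & $7,2,4$ & $0,\frac17,\frac57$ & $-\frac1{28},\frac3{14},\frac{13}{28}$ & 24 & 1\\
K7 & 168 & $7,2,7$ & $0,\frac17,\frac57$ & $-\frac1{14},\frac1{14},\frac9{14}$ & 24 & 1\\ \hline
\end{tabular}
\caption{The primitive types, the projective orders of their local monodromies, and their Darboux coverings}\label{t:types}
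\end{table}

Operation (iv) does not act on solutions, so we reduce it to the \emph{duality} $(a,b)\mapsto(1-a,-b)$.

\begin{propose}\label{th:reduce}
Every third order equation with finite primitive monodromy arises from a row of Table $\ref{t:types}$ by {\rm(i)--(iii)} and possibly the duality. These operations carry radical bases explicitly to radical bases on the same curve.
\end{propose}
\begin{proof}
Modulo (i) and (ii), the rows and their duals have the forms
\begin{align*}
\text{(L)}:&\quad b=(0,\pm\tfrac14), && a=\pm\tfrac16+(0,\pm\tfrac14);\\
\text{(I)}:&\quad b=(0,\pm\tfrac r5), && a=\tfrac12+(0,\pm\tfrac13)\ \text{ or }\ \tfrac12+(0,\pm\tfrac{2r}5);\\
\text{(V)}:&\quad b=(0,\pm\tfrac r5), && a=\pm\tfrac16+(0,\pm\tfrac14)\ \text{ or }\ \pm\tfrac16+(0,\pm\tfrac r5),
\end{align*}
with $r\in\{1,2\}$. The duality changes the sign of $\frac16$. The other value of $r$ is supplied by the primed rows, and by (iii) for (I5). The rows (H) are fixed, modulo (i) and (ii), by all multipliers $\equiv1\bmod3$. For (K) see \cite[Proposition 2.1]{V18}. This proves the first claim.

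The operators $\theta+a_i$ and $\theta-b_j$ raise $a_i$ and $b_j$ by $1$, respectively. The operator
\[
z\,\frac{\mathcal A(\theta)}{\theta+a_i}-\frac{\mathcal B(\theta)-\mathcal B(1-a_i)}{\theta+a_i-1}
\]
lowers $a_i$ by $1$, since its composition with $\theta+a_i-1$ acts on solutions as $\mathcal B(1-a_i)\ne0$. With (ii), these standard operators generate (i).

If $y_1,y_2,y_3$ is a basis of solutions, then the functions
\[
z^{-b_1-b_2-b_3}(1-z)^{1-\gamma}\,(y_j\,\theta y_k-y_k\,\theta y_j)
\]
form a basis for the dual equation, by Lemma \ref{th:recog}. A radical function has a rational logarithmic derivative, so all these operations preserve radical functions.
\end{proof}

\subsection{Darboux coverings}

A covering is a complete Darboux covering exactly when the pulled-back monodromy group is diagonalizable. In particular, equations related by (iv) have the same complete Darboux coverings.

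\begin{lemma}\label{th:lower}
No complete Darboux covering has smaller degree than stated in Theorem $\ref{th:A}$.
\end{lemma}
\begin{proof}
The degree is at least the index of a diagonalizable, hence abelian, subgroup of $G$. The abelian subgroups of $A_5$, $\PSL(2,\FF_7)$ and the Hessian group have orders at most $5$, $7$ and $9$. In the group $3^2\!:\!4$ of order 36 and in $A_6$, the subgroups of order 9 act irreducibly. Their other abelian subgroups have orders at most $4$ and $5$, respectively.
\end{proof}

The next lemma will be applied to a cubic and a sextic.

\begin{lemma}\label{th:plane}
Let $G\subset\PGL(3,\CC)$ act on a smooth plane curve $\mathcal X$. Suppose that the quotient map $z:\mathcal X\to\PP^1$ is branched over $0,1,\infty$ with the orders $m,2,4$, and that the zeroes of $z$ are flexes. Let $y_1,y_2,y_3$ be radical functions proportional to the coordinates. Suppose that the least of their orders is $-4\delta$ at each pole of $z$ and $0$ elsewhere, where $3\delta=\frac4m-\frac34$. Then they solve $E(a,b)$ with $b=(0,\frac1m,\frac3m)$ and $a=-\delta+(0,\frac14,\frac12)$.
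\end{lemma}
\begin{proof}
Continuation along a loop in the $z$-plane gives a linear transform of $(y_1,y_2,y_3)$ times a radical function. That function has the zero divisor, so it is constant. The orders of vanishing of linear forms at a point of $\mathcal X$ are at least $0,1,2$, and at least $0,1,3$ at a flex. Divide by the branching orders and apply Lemma \ref{th:recog}.
\end{proof}

\subsection{Counting zeroes}\label{sec:count}

Let the monodromy be finite, and let $a_1$ and $b_1$ be the least exponents at $\infty$ and $0$. Put
\[
\alpha=\sum_i(a_i-a_1),\qquad \beta=\sum_j(b_j-b_1),\qquad \mu=\min(0,\gamma),\qquad \varepsilon=\gamma-n\mu .
\]
Then
\begin{equation}\label{eq:sum}
n(a_1+b_1)=n-1-\alpha-\beta-\gamma .
\end{equation}
Let $O$ be the $G$-orbit of the line $\CC f_j$. The stabilizer of this line defines a covering of degree $|O|$ on which $f_j$ is radical. Let $N=N(f_j)\ge0$ be the sum of the orders of $(1-z)^{-\mu}f_j$ at all points of this covering with $z\ne0,\infty$. We call these zeroes \emph{free}. As in \cite[\S3]{V18}, we use that the divisor of $f_j$ has degree $0$. This gives
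\begin{equation}\label{eq:N}
N=\frac{|O|}{n}(\alpha+\beta+\varepsilon-n+1)-\sum_{L\in O}(\ord_0L-b_1)-\sum_{L\in O}(\ord_\infty L-a_1).
\end{equation}

We also need two types of order four, with $G=S_5$:
\[
\text{(S4)}:\ b\equiv\tfrac15(1,2,3,4),\ a\equiv\tfrac14(0,1,2,3);\qquad
\text{(S6)}:\ b\equiv\tfrac15(1,2,3,4),\ a\equiv\tfrac16(0,2,3,4).
\]

\begin{lemma}\label{th:generic}
Consider a type {\rm(I)}, {\rm(K)} or {\rm(S)}, with the order $5$ or $7$ at $z=0$. Let $g$ be the local monodromy at $0$ or at $\infty$. Each $L\in O$ either is an eigenline of $g$, or has non-zero components along all eigenlines of $g$.
\end{lemma}
\begin{proof}
(I) The group is the icosahedral rotation group. The orbit $O$ consists of the six 5-fold axes, or of the twelve isotropic lines orthogonal to them. The eigenlines of $g$ are two points of the isotropic conic and the intersection of the tangents there. The three lines joining these points meet the conic nowhere else. This settles the second orbit. For the first, no 5-fold axis is perpendicular to a 3-fold or 5-fold axis.

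(K) The orbit consists of the 24 flexes of Klein's quartic, and each has a stabilizer of order 7. For a diagonal $g$ of order 7, the flexes are the three coordinate points and the images under $\langle g\rangle$ of the columns of Klein's involution. That matrix has no zero entry \cite[\S1]{Elkies}.

Let $g$ have the eigenvalues $1,\lambda,\bar\lambda$ with $\lambda$ of order 3 or 4. The group and the flexes are defined over $\QQ(e^{2\pi i/7})$, which does not contain $\lambda$. So if the component for $\lambda$ or $\bar\lambda$ vanishes, both do, and $g$ fixes $L$. This is impossible. Suppose the component for $1$ vanishes. If $g$ has order 4, then $g^2$ fixes $L$. If $g$ has order 3, then $L$ lies on the bitangent that meets the quartic only in two fixed points of $g$. Both are impossible.

(S) Here $L$ is spanned by $(\zeta^{\pi(m)})_{m\in\FF_5}$, where $\zeta=e^{2\pi i/5}$ and $\pi$ is a permutation. For the 5-cycle, a component vanishes when $\pi(m)+km$ is a permutation for some $k\ne0$. A non-affine $\pi$ has the form $c(m+c')^3+c''$, and $m^3+km$ permutes $\FF_5$ only for $k=0$. An affine $\pi$ gives an eigenline.

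For $g$ of order 4 or 6, the components for the eigenvalues $\pm1$ are proportional to non-empty signed sums of at most four distinct fifth roots of unity. These are non-zero. The other two components vanish together by the Galois argument above, and then two entries of the vector would be equal.
\end{proof}

So only eigenlines contribute to the sums in (\ref{eq:N}). For (K) and (S) we have $|O|=24$, and $O$ contains all eigenlines at $z=0$. It contains eigenlines at $\infty$ only for (K7), and then all of them. Hence
\begin{align}
\text{(K3), (K4)}:&\ \ N=7\beta+8\alpha+8\varepsilon-16, &
\text{(K7)}:&\ \ N=7\beta+7\alpha+8\varepsilon-16, \label{eq:NK}\\
\text{(S4), (S6)}:&\ \ N=5\beta+6\alpha+6\varepsilon-18. \label{eq:NS}
\end{align}
For (I), write $b=b_1+\frac15(0,u,v)$ with $0<u<v$. Modulo 5, the numbers $0,u,v$ form an arithmetic progression. Let $c\in\{0,u,v\}$ be its \emph{middle} term, and put
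\[
\varphi=\tfrac15(3u+3v+c),\qquad \psi=\tfrac15(2u+2v-c).
\]
Define $\varphi',\psi'$ from $a$ in the same way for (I5), and put $\varphi'=4\alpha$, $\psi'=2\alpha$ for (I3). The middle solution has $|O|=6$, and the two outer solutions share an orbit of size 12. Thus
\begin{equation}\label{eq:NI}
N_{\rm outer}=\varphi+\varphi'+4\varepsilon-8,\qquad N_{\rm middle}=\psi+\psi'+2\varepsilon-4 .
\end{equation}

\section{The cases (L) and (H)}\label{sec:LH}

\subsection{Evaluations of type (L)}

\begin{theorem}
After the substitution
\[
z=\frac{x\,(3-6x-x^2)^4}{(1+6x-3x^2)^4},
\]
equation {\rm(L)} has the basis $\big(\sqrt{1-x},\ x^{1/4},\ x^{3/4}\big)\,(1+6x-3x^2)^{-1/3}$.
\end{theorem}
\begin{proof}
Translations by 3-torsion points and the map $(u,v)\mapsto(-u,iv)$ act linearly on the cubic $v^2=u^3-u$. They generate a group of order 36. Put $x=u^{-2}$. The quotient map is the composition of the tripling map with $x$, and the tripling formula gives the stated $z$. Its zeroes are the nine flexes. Since $(v:u:1)=(\sqrt{1-x}:x^{1/4}:x^{3/4})$, Lemma \ref{th:plane} applies with $m=4$ and $\delta=\frac1{12}$.
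\end{proof}

\subsection{Evaluations of type (H)}

Put $D=1-20t-8t^2$ and
\[
\phi_1(t)=\frac{(1+8t)^3}{D^2}=1+\frac{64t(1-t)^3}{D^2},\qquad
\phi_2(s)=\frac{s(s+2)^3}{(2s+1)^3}=1-\frac{(1-s)^3(1+s)}{(2s+1)^3}.
\]

\begin{theorem}\label{th:H}
In each row below, let $u$ run over the three roots of the cubic equation. The three functions $y$ form a basis of solutions.
\[
\begin{array}{llll}
{\rm(H1)}: & z=\phi_1(t), & u^3-3u^2+\frac34u=t, & y=u^{1/3}D^{-1/18};\\[3pt]
{\rm(H2)}: & z=\phi_2(s), & 4u^3-3u=s+1, & y=(u-u^2)^{1/3}(2s+1)^{-1/6};\\[3pt]
{\rm(H3)}: & z=\phi_1(t), & (1-u)(1-4u+2u^2)=4tu, & y=(u-u^2)^{1/3}D^{-1/6}.
\end{array}
\]
The splitting fields of the cubics define complete Darboux coverings of degree $24$ and genus $0,0,1$.
\end{theorem}
\begin{proof}
The discriminants of the cubics are constant multiples of $D$, $s(s+2)$ and $(1+8t)D$. This gives the degrees and genera. It also shows that the functions $y$ are holomorphic over $z\neq0,1,\infty$.

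Let $e_1,e_2,e_3$ be the elementary symmetric functions of $y_1^3,y_2^3,y_3^3$. The invariants of the reflection group ST26 are generated by Maschke's polynomials \cite{Maschke}, \cite{ST}:
\[
C_6=e_1^2-12e_2,\qquad C_{12}=e_1(e_1^3+216e_3),\qquad C_{18}=e_1^6-540e_1^3e_3-5832e_3^2 .
\]
The table lists $(e_1,e_2,e_3)$ without the common factor of the $y$'s, and the invariants with that factor:
\[
\begin{array}{lll}
{\rm(H1)}: & \big(3,\ \frac34,\ t\big), & \big(0,\ 81z^{1/3},\ 729\big);\\[3pt]
{\rm(H2)}: & \big(-\frac32,\ \frac{12s+9}{16},\ -\frac{s(s+1)}{16}\big), & \big(-\frac92,\ \frac{81}{16},\ \frac{729}{64}(1-2z)\big);\\[3pt]
{\rm(H3)}: & \big(4t-1,\ 4t^2+6t-\frac14,\ t\big), & \big(4,\ 4-3z,\ 9z-8\big).
\end{array}
\]
So continuation along a loop in the $z$-plane preserves the invariants. In (H1) this holds after multiplying the triple by an 18th root of unity. Invariants separate the orbits of a finite group, so the triple is transformed by a constant matrix. Its span $V$ is therefore stable.

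At $z=1$ take $t=0$ or $s=-1$. One function $y$ has the order $\frac13$, and the other two are holomorphic. Those two are not proportional, for otherwise all three would be, by Galois symmetry. So $\dim V=3$, and the exponents are at least $0,1,\frac13$.

At $z=\infty$ take $D=0$ or $s=\infty$. In the three cases, the functions are $z^{1/36}$, $z^{1/18}$, $z^{1/12}$ times power series in $z^{-1/4}$, $z^{-1/3}$, $z^{-1/4}$.

At $z=0$ take $t=\infty$ or $s=0$. In (H1) the functions are power series in $z^{1/3}$. In (H2) and (H3), two of them are power series in $z^{1/2}$, and the third has the order $\frac13$ or $\frac23$, respectively.

So all exponents are at least those in Table \ref{t:types}, and Lemma \ref{th:recog} applies.
\end{proof}

The branch $u=1$ at $s=0$ gives formula (\ref{eq:ex1}). In general, the series $f_j$ of the types (H) are linear combinations of the three radical solutions, with coefficients read off from their first terms.

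\section{The cases (I) and (V)}\label{sec:IV}

In this section, the listed bases are constant multiples of $f_1,f_2,f_3$.

\subsection{Evaluations of type (I)}

Let $W=1+228x+494x^2-228x^3+x^4$, and
\[
\phi_5(x)=\frac{1728x(1-11x-x^2)^5}{W^3},\qquad
\phi_{10}(k)=-\frac{64k(1+k-k^2)^5}{(1-k^2)(1-4k-k^2)^5}.
\]

\begin{theorem}
With $\kappa=k(1-k)^2/(1+k)^2$, we have the bases
\begin{align*}
{\rm(I3)},\ z=\phi_5(x):&\quad \big(1,\ x^{1/5},\ x^{2/5}\big)\,W^{-1/10};\\
{\rm(I3')},\ z=\phi_5(x):&\quad \big(1-3x,\ x^{1/5}(3+x),\ x^{3/5}\big)\,W^{-3/10};\\
{\rm(I5)},\ z=\phi_{10}(k):&\quad \big(1,\ \kappa^{1/5},\ \kappa^{2/5}\big)\,(1+k)^{7/10}(1-k)^{-1/10}(1-4k-k^2)^{-1/2}.
\end{align*}
\end{theorem}
\begin{proof}
The Gauss equation with $a=(-\frac1{60},\frac{19}{60})$, $b=(0,\frac15)$ has the basis $(1,x^{1/5})W^{-1/20}$ at $z=\phi_5(x)$; see \cite{V13}, \cite[\S4.1]{V18}. Its symmetric square is (I3).

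For (I3$'$), formula (\ref{eq:NI}) gives $N_{\rm outer}=1$ and $N_{\rm middle}=0$. With Lemma \ref{th:generic}, this determines the solutions up to one linear factor in each of $f_1,f_2$. These factors are found from the linear terms of the series.

For (I5), we use the cubic transformation \cite{K08}, \cite[\S2.1]{V18}. It states that $(1-4z)^{1/10}y\big(27z/(4z-1)^3\big)$ solves (I5) when $y$ solves (I3). It remains to substitute the identities
\[
\phi_5(\kappa)=\frac{27\phi_{10}}{(4\phi_{10}-1)^3},\qquad
\frac{W(\kappa)}{1-4\phi_{10}}=\frac{(1-k)(1-4k-k^2)^5}{(1+k)^7}.
\]
These come from Ramanujan's parametrization of level 10 \cite{Cooper}, and can be checked by expanding.
\end{proof}

\subsection{Degree 72 map}

Wiman's smooth sextic \cite{Wiman}
\[
\mathcal X:\quad 10X^3Y^3+9Z(X^5+Y^5)-45X^2Y^2Z^2-135XYZ^4+27Z^6=0
\]
has genus 10 and the automorphism group $A_6$. By the Riemann--Hurwitz formula, the quotient map $z$ has the branching orders $5,2,4$, which we place over $0,1,\infty$. The flex $(1:0:0)$ is fixed by $\mathrm{diag}(\zeta,\zeta^{-1},1)$. So the zeroes of $z$ are the 72 flexes.

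Put $\xi=3Z^2/(XY)$ and $\eta=-\xi^3X^5/(3Z^5)$. The quotient of $\mathcal X$ by $\ZZ/5\ZZ$ is the curve
\[
B:\quad \eta^2-K\eta+27\xi=0,\qquad K=10-15\xi-15\xi^2+\xi^3 .
\]
Its involution $\eta\mapsto\bar\eta=K-\eta$ is induced by $X\leftrightarrow Y$. Define
\begin{equation}\label{eq:PQR}
\begin{aligned}
R&=4-16\xi+\xi^2,\qquad T=25-2\xi-33\xi^2-14\xi^3+\xi^4,\\
P&=(1-2\xi)(4-\xi+\xi^2)(1-8\xi-36\xi^2-17\xi^3+\xi^4),\\
Q&=4+206\xi-287\xi^2+1223\xi^3+880\xi^4-943\xi^5-1022\xi^6-\xi^7+19\xi^8 .
\end{aligned}
\end{equation}
Then $(2\eta-K)^2=RT$, so $B$ has genus 2. We choose the square roots so that $\sqrt R\sqrt T=2\eta-K$, and expand at the point $(\xi,\eta)=(0,10)$.

\begin{theorem}\label{th:V4}
The quotient map is $z=\Phi=62208\,\xi P^5/(25R^2Q^4)$, of degree $72$ on $B$. At $z=\Phi$ we have the bases
\begin{align*}
{\rm(V4)}:&\quad \big(\eta^{1/5},\ \bar\eta^{1/5},\ \xi^{3/5}\big)\,(R^2Q^4)^{-1/60};\\
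{\rm(V4')}:&\quad \Big(\eta^{2/5}\big(\sqrt T-(1+\xi)\sqrt R\big),\ \xi^{1/5}\sqrt R,\ \bar\eta^{2/5}\big(\sqrt T+(1+\xi)\sqrt R\big)\Big)(R^2Q^4)^{-1/30}.
\end{align*}
\end{theorem}
\begin{proof}
\emph{The shape of $z$.} The $\xi$-line is the quotient of $\mathcal X$ by a dihedral group $D_5$. On the 36 cosets of $D_5$ in $A_6$, elements of order $5,2,4$ have $1,4,0$ fixed points. So $z(\xi)$ has the branching pattern $[5^71/2^{16}1^4/4^82^2]$.

The cover $B$ of the $\xi$-line branches at the two double poles and at the four simple points above $z=1$. Since $z\in\QQ(\xi)$ and $T$ is irreducible over $\QQ$, these are the roots of $R$ and of $T$, respectively. On $\mathcal X$, the Hessian determinant of the sextic is a constant multiple of $Z^{12}\xi^{-7}P(\xi)$. So the zeroes of $z$ are those of $\xi P^5$. Hence
\[
z=64c\,\frac{\xi P^5}{R^2\widetilde Q^4}\cdot\frac1{16}=4c\,\frac{\xi P^5}{R^2\widetilde Q^4}=c\,\xi+O(\xi^2)
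\]
for a constant $c$ and a polynomial $\widetilde Q$ of degree at most 8 with $\widetilde Q(0)=4$.

We have $(X:Y:Z)=(\eta^{1/5}:\bar\eta^{1/5}:\xi^{3/5})$ up to scaling the coordinates. Lemma \ref{th:plane} with $m=5$, $\delta=\frac1{60}$ now proves the formula for (V4), with $\widetilde Q$ in place of $Q$.

\emph{The constant $c$.} The three $\hpgo32$-series of (V4) have the linear coefficients $l_1=-\frac{203}{34560}$, $l_2=\frac{5863}{77760}$, $l_3=\frac{1625}{6912}$. Also $\eta=10\big(1-\frac{177}{100}\xi+\dots\big)$. Write $z=c\xi(1+c'\xi+\dots)$. The functions $(f_2/f_1)^5$ and $(f_3/f_1)^5$ are proportional to $\xi/\eta^2$ and $\xi^3/\eta$. Therefore
\[
c'+5(l_2-l_1)c=\tfrac{177}{50},\qquad 3c'+5(l_3-l_1)c=\tfrac{177}{100},
\]
and $c=15552/25$.

\emph{The polynomial $\widetilde Q$.} The double roots of $1-z$ are the zeroes of $z'/z$. Hence
\begin{equation}\label{eq:belyi}
25R^2\widetilde Q^4-62208\,\xi P^5=T\,U^2,\qquad
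U=(PR+5\xi P'R-2\xi PR')\widetilde Q-4\xi PR\,\widetilde Q'.
\end{equation}
The constant factor on the right is fixed at $\xi=0$. In the coefficient of $\xi^m$ in (\ref{eq:belyi}), the $m$th coefficient of $\widetilde Q$ appears linearly, with a non-zero multiple of $1+4m$ as its factor. So (\ref{eq:belyi}) determines $\widetilde Q$ recursively, and the solution is $Q$.

\emph{The type {\rm(V4$'$)}.} The covering is the same by (iv). The line $\CC f_2$ is fixed by $D_5$, so $f_2$ is radical on the $\xi$-line. It has the order $\frac15$ at $\xi=0$.

At a root of $R$, the local monodromy is an involution in $D_5$. The line $\CC f_2$ lies in its two-dimensional eigenspace, as $Z$ does for $X\leftrightarrow Y$. That eigenspace belongs to the exponents $\frac{13}{60},\frac{43}{60}$. So the order of $f_2$ there is at least $-\frac2{30}+\frac12$. At all other points it is at least the order of $Q^{-4/30}$ for $z=\infty$, and at least $0$ otherwise. These bounds sum to $\frac15+1-\frac{36}{30}=0$. So they are equalities, which determines $f_2$.

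The quotient $f_1/f_2$ is a function on $\mathcal X$ and an eigenfunction of $\ZZ/5\ZZ$. So it is a power of $(\eta/\xi^3)^{1/5}$ times a function on $B$. Its order at $(0,10)$ shows that
\[
f_1=p\,\eta^{2/5}\sqrt R\,(R^2Q^4)^{-1/30},\qquad p\in\CC(B).
\]
Let $\infty_+$ and $\infty_-$ be the points where $\eta\sim\xi^3$ and $\eta\sim27\xi^{-2}$. By the lower bounds on the orders of $f_1$, the function $p$ has at most simple poles at $\infty_-$ and at the two points $R=0$. It has no other poles, and it vanishes at $\infty_+$. By the Riemann--Roch theorem it is a linear combination of $1$, $\xi$ and $\sqrt{T/R}$. At $\infty_+$ we have $\sqrt{T/R}=\xi+1+O(1/\xi)$, so $p$ is a multiple of $\sqrt{T/R}-1-\xi$. The involution of $B$ gives $f_3$.
\end{proof}

The third solution of (V4) is formula (\ref{eq:ex2}).

\subsection{Evaluations of type (V5)}

By (\ref{eq:belyi}), $\sqrt{1-\Phi}=U\sqrt T/(5RQ^2)$. Hence
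\[
\Psi=\frac{\sqrt{1-\Phi}-1}{\sqrt{1-\Phi}+1}
\]
belongs to the field $\CC(\xi,\sqrt R,\sqrt T)$. This field has genus 3, and $\Psi$ has degree 72 on it.

\begin{theorem}
At $z=\Psi$, a basis for {\rm(V5)} is $(1-\Psi)^{1/30}$ times the basis for {\rm(V4)}. A basis for {\rm(V5$'$)} is $(1-\Psi)^{1/6}$ times the basis at $z=\Phi$ for the equation with $b=(0,\frac15,\frac45)$, $a=(-\frac1{12},\frac16,\frac5{12})$. The latter arises from {\rm(V4$'$)} by {\rm(i)} and {\rm(ii)}.
\end{theorem}
\begin{proof}
We have $\Phi=-4\Psi/(1-\Psi)^2$. Suppose that $y$ solves $E(a,b)$ with $a=a_1+(0,\frac14,\frac12)$, $b_1=0$ and $\gamma=\frac12$. Then $(1-z)^{-2a_1}y\big(-4z/(1-z)^2\big)$ solves $E(b+2a_1,b)$, by the quadratic transformation \cite{K08}, \cite[\S2.1]{V18}. For the last claim, shift (V4$'$) by $c=-\frac15$.
\end{proof}

Together with Proposition \ref{th:reduce} and Lemma \ref{th:lower}, this proves Theorem \ref{th:A}.

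\section{The cases (K)}

Let $\Phi_3,\Phi_4,\Phi_7$ be the degree 24 coverings of \cite{V18}. The first is
\[
\Phi_3=\frac{1728\,x(x-1)(1+5x-8x^2+x^3)^7}{J^3},
\]
where $J=(1-x+x^2)(1-235x+1430x^2-1695x^3+270x^4+229x^5+x^6)$.

\begin{theorem}\label{th:K}
Let $E(a,b)$ be any equation of type {\rm(K$m$)}, with the order $7$ at $z=0$ and $b_1=0$. On the Darboux curve, the divisor of $(1-\Phi_m)^{-\mu}f_j(\Phi_m)$ consists of
\begin{itemize}
\item the orders $b_1,b_2,b_3$, in some arrangement, at the three simple zeroes of $\Phi_m$;
\item the order $m(a_1+\mu)$ at each pole of order $m$;
\item for $m=7$, the orders $a_i+\mu$, in some arrangement, at the three simple poles;
\item $N$ free zeroes, with $N$ given by $(\ref{eq:NK})$.
\end{itemize}
For $m=3$, let $\pi$ be the permutation for which $b_{\pi(j)}-2b_j\bmod\ZZ$ is independent of $j$. Then
\begin{equation}\label{eq:K3}
f_j(\Phi_3)=x^{b_j}(1-x)^{b_{\pi(j)}}\,J^{3a_1+3\mu}\,(1-\Phi_3)^{\mu}\,P_j(x),
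\end{equation}
where $P_j$ is a polynomial of degree exactly $N$.
\end{theorem}
\begin{proof}
The simple zeroes and simple poles of $\Phi_m$ correspond to the eigenlines in $O$. So the first claim is Lemma \ref{th:generic} together with (\ref{eq:NK}).

The arrangements are found as follows. The Galois closure of the covering is generated by the seventh root of a function $\kappa$. Any quotient $f_j/f_k$ is a power of $\kappa^{1/7}$ times a rational function. That power is fixed by the order $b_j-b_k$ at the base point. So the order of $f_j/f_k$ is known modulo $\ZZ$ at every point. The six differences of the exponents are distinct modulo $\ZZ$, which determines the arrangements.

For $m=3$ we have $\kappa=x(x-1)^2$ by \cite[\S2.3]{V18}. This gives $\pi$, and (\ref{eq:K3}) follows.
\end{proof}

Thus $P_j$ is the Taylor polynomial of degree $N$ of the quotient of the other terms in (\ref{eq:K3}). No contiguous relations are needed to compute it.

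\begin{proof}[Proof of Theorem \ref{th:B}]
It remains to study $N=0$ and the type (4A). Modulo 7, the triple $7b$ is a translate of $\pm(1,2,4)$. So the four least values of $7\beta$ are $4,5,6,8$, attained by
\[
7(b-b_1)=(0,1,3),\quad(0,2,3),\quad(0,1,5),\quad(0,2,6).
\]
Also $\gamma\in\frac12+\ZZ$. So $\varepsilon=\frac12$ for $\gamma=\frac12$, $\varepsilon=1$ for $\gamma=-\frac12$, and $\varepsilon\ge\frac32$ otherwise. For (K4) and (K7), the denominator of $a_1+b_1$ is prime to 3.

For (K3) we have $\alpha\ge1$. So $N=0$ only for $(7\beta,\alpha,\gamma)=(4,1,\frac12)$.

For (K4), $8\alpha$ is even and at least 6. So $N=0$ forces $\gamma=\frac12$ and $(7\beta,8\alpha)=(6,6)$ or $(4,8)$. By (\ref{eq:sum}), the second pair gives $a_1+b_1=-\frac1{42}$, which is excluded. The first pair is of type (4B).

For (K7), $N=0$ means either $\gamma=\frac12$ and $(7\beta,7\alpha)\in\{(4,8),(6,6),(8,4)\}$, or $\gamma=-\frac12$ and $7\beta=7\alpha=4$. The last case gives $a_1+b_1=\frac{19}{42}$, which is excluded.

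This leaves five equations, and $N>0$ for the type (4A). We show that for this type some free zero is a regular point of the pulled-back equation. If $\gamma=\frac12$, all points with $z\ne0,\infty$ are regular.

Otherwise, note that no $L\in O$ is an eigenline of the reflection at $z=1$. So $L$ has a non-zero component with the exponent $\gamma$ and a non-zero holomorphic component. If $\gamma<0$, then $\ord_1L=\gamma$, and no free zero lies over $z=1$. If $\gamma\ge\frac32$, then $\ord_1L\le1$. The lines $L$ with $\ord_1L>0$ are collinear flexes of a quartic, so there are at most four of them. But $N\ge4+6+12-16=6$ in this case.
\end{proof}

\section{Modular relations}

With Dedekind's eta-function, put $h_2=\eta(\tau)^{24}/\eta(2\tau)^{24}$, $h_3=\eta(\tau)^{12}/\eta(3\tau)^{12}$, and
\begin{equation}\label{eq:haupt}
z_1=\frac{1728}{j},\qquad z_0=-\frac{64}{h_2},\qquad z_2=\frac{256h_2}{(h_2+64)^2},\qquad z_3=\frac{108h_3}{(h_3+27)^2}.
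\end{equation}
These are Hauptmoduln of $\PSL(2,\ZZ)$, $\Gamma_0(2)$ and the Fricke groups $\Gamma_0^+(2)$, $\Gamma_0^+(3)$. Their vertices at $z=0,1,\infty$ have the orders $\infty,2,m$, with $m=3,\infty,4,6$, respectively.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Type & $z$ & $b$ & $a-a_1$ & $a_1$ & Solutions & Count\\ \hline
I3 & $z_1$ & $\frac15(0,1,2)$ & $\frac13(0,1,2)$ & $-1/30$ & all & 3\\
I3 & $z_1$ & $\frac15(0,1,3)$ & $\frac13(0,1,2)$ & $-1/10$ & middle & 1\\
K3 & $z_1$ & $\frac17(0,1,3)$ & $\frac13(0,1,2)$ & $-1/42$ & all & 3\\ \hline
I5$^*$ & $z_0$ & $\frac15(0,1,2)$ & $\frac15(0,2,4)$ & $-1/10$ & all & 6\\
I5$^*$ & $z_0$ & $\frac15(0,1,3)$ & $\frac15(0,1,4)$ & $-1/10$ & all & 6\\
I5$^*$ & $z_0$ & $\frac15(0,1,2)$ & $\frac15(0,1,8)$ & $-3/10$ & middle & 2\\
I5$^*$ & $z_0$ & $\frac15(0,1,3)$ & $\frac15(0,2,6)$ & $-3/10$ & middle & 2\\
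K7$^*$ & $z_0$ & $\frac17(0,1,3)$ & $\frac17(0,2,6)$ & $-1/14$ & all & 6\\
K7 & $z_0$ & $\frac17(0,1,5)$ & $\frac17(0,1,5)$ & $-1/14$ & all & 3\\ \hline
K4 & $z_2$ & $\frac17(0,1,5)$ & $\frac14(0,1,2)$ & $-1/28$ & all & 3\\
S4 & $z_2$ & $\frac15(0,1,2,3)$ & $\frac14(0,1,2,3)$ & $-1/20$ & all & 4\\ \hline
S6 & $z_3$ & $\frac15(0,1,3,4)$ & $\frac16(0,1,2,4)$ & $-1/15$ & all & 4\\ \hline
\end{tabular}
\caption{The 43 series $z^{-b_j}f_j$. A starred row also stands for the equation with $b$ and $a-a_1$ interchanged.}\label{t:43}
\end{table}

\subsection{Reduction to the levels 5 and 7}

\begin{propose}\label{th:levels}
Under the assumptions of Theorem $\ref{th:C}$, suppose that $y=z^b(1-z)^cF$ is a product of Rogers--Ramanujan type. Then the equation of $F$ has a type {\rm(I)}, {\rm(K)} or {\rm(S)}, with the order $5$ or $7$ at $z=0$, and $N(F)=0$.
\end{propose}
\begin{proof}
\emph{Finiteness.} The functions $y\circ g$, $g\in\Gamma$, span the solution space $V$, twisted by $z^b(1-z)^c$. So $G$ is a quotient of $\Gamma$. A power of each $E_{M,g}$ is a modular function for $\Gamma_1(M)$. Hence some normal congruence subgroup of $\Gamma$ fixes the line $\CC y$ and all its conjugates. By primitivity this subgroup acts by scalars. So $G$ is finite, and it is a congruence quotient of $\Gamma$.

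The conjugates of $y$ have no zeroes or poles in the upper half-plane. So the branches of $F$ have no zeroes over $\CC\setminus\{0,1\}$, and they all have the same order at $z=1$. As they span the solution space, that order is $\mu$. Thus $N(F)=0$.

\emph{Normal subgroups.} A non-trivial normal subgroup of $G$ acts irreducibly. Indeed, Clifford's theorem and primitivity would otherwise give a $G$-stable decomposition $V=V_1\otimes V_2$ with both dimensions at least 2. But a pseudo-reflection is not a tensor product on such a space. It follows that $G$ has no normal subgroup of prime order. Also, the centralizer of a non-trivial normal subgroup is abelian, since commutators embed it into a group of characters.

\emph{Only one prime acts.} By Takeuchi's list \cite{Takeuchi}, $\Gamma$ is conjugate over $\QQ$ to one of nine groups:
\begin{itemize}
\item $\PSL(2,\ZZ)$, its subgroup of index 2, $\Gamma_0(2)$, $\Gamma(2)$, $\Gamma_0(3)$;
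\item $\Gamma_0^+(2)$, $\Gamma_0^+(3)$, and their index 2 subgroups of signatures $(4,4,\infty)$, $(6,6,\infty)$.
\end{itemize}
In each case $\Gamma^\circ=\Gamma\cap\PSL(2,\ZZ)$ has index at most 2 in $\Gamma$. It is defined by separate conditions modulo 4 and modulo 3. So the closure of its preimage in $\prod_p\SL(2,\ZZ_p)$ is a product $\prod_pK_p$, with $K_p=\SL(2,\ZZ_p)$ for $p\ge5$. The images $G_p$ of the $K_p$ are commuting normal subgroups of $G$. They generate the image $G^\circ$ of $\Gamma^\circ$.

If two of the $G_p$ were non-trivial, all would be abelian. Then $G$ would have an abelian subgroup of index at most 2, and hence a normal subgroup of prime order. So $G^\circ=G_p$ for a single $p$. Therefore $G^\circ$ is an extension of a quotient of $\overline K_p$ by a $p$-group, where $\overline K_p$ is the image of $K_p$ in $\PSL(2,\FF_p)$.

\emph{Comparison with the classification.} By \cite[\S\S5, 7]{BH}, for $n\ge4$ the group $G$ is either $S_{n+1}$, or it normalizes and contains the projective image of one of the reflection groups ST28--ST37 of \cite{ST}. The image of ST28 is solvable of order 576. The image of ST29 has the form $2^4.S_5$, and that of ST30 has two composition factors $A_5$. Each of the others has a simple composition factor not of the form $\PSL(2,\FF_p)$. For $n=3$ see Table \ref{t:types}.

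If $p=2$, then $|G|$ is not divisible by 5, 7 or 9. No group in the list qualifies.

If $p=3$, then $G$ is solvable and $16\nmid|G|$, so $|G|=36$ or $216$. The quotient of $G^\circ$ by its largest normal 3-subgroup must be $A_4$ or trivial. For these groups it is $\ZZ/2\ZZ$, $\ZZ/4\ZZ$ or $\SL(2,\FF_3)$, a contradiction.

If $p\ge5$, the composition factors of $G$ are $\PSL(2,\FF_p)$, possibly some of order $p$, and at most one of order 2. So $G$ is $A_5$ or $\PSL(2,\FF_7)$ with $n=3$, or $S_5$ with $n=4$. Moreover, $\Gamma\to G$ is the reduction to $\PGL(2,\FF_p)$.

Under this reduction, parabolic generators get the order $p$, and elliptic generators keep their orders. The pseudo-reflections in these three groups have order 2. So the vertices at $z=0,1,\infty$ have the orders $\infty,2,m$. For $p=5$ and $m=3,\infty,4,6$ we get the types (I3), (I5), (S4), (S6). For $p=7$ and $m=3,\infty,4$ we get (K3), (K7), (K4). There is no element of order 6 in $\PSL(2,\FF_7)$.
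\end{proof}

\subsection{A proof of Theorem \ref{th:C}}

We solve $N=0$. For the types (K), Theorem \ref{th:B} gives 15 series.

For the types (S) we have $5\beta\ge6$. Also $\varepsilon=\frac12$ for $\gamma=\frac12$, and $\varepsilon\ge\frac32$ otherwise. For (S4), $6\alpha\ge9$, so (\ref{eq:NS}) vanishes only when all three bounds are attained. For (S6), $6\alpha$ is odd and at least 7. So $\gamma=\frac12$ and $(5\beta,6\alpha)=(8,7)$ or $(6,9)$. The second pair gives $a_1+b_1=-\frac1{20}$, but the denominator must divide 30. We get 8 series.

For the types (I), $\varphi$ and $\psi$ are positive integers with $\varphi\ge2$. The pairs $(u,v)$ with $\varphi\le4$ or $\psi\le2$ are listed below. The step $r$ is that of the arithmetic progression, up to sign.
\[
\begin{array}{c|cccc|cccc}
(u,v)&(1,2)&(1,4)&(3,4)&(2,6)&(1,3)&(2,3)&(2,4)&(1,8)\\ \hline
r&1&1&1&1&2&2&2&2\\
\varphi&2&3&5&6&3&3&4&7\\
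\psi&1&2&2&2&1&2&2&2
\end{array}
\]
For (I3) we have $\alpha\ge1$. By (\ref{eq:NI}), $N=0$ requires $\alpha=1$, $\gamma=\frac12$, and either $\varphi=2$ for an outer solution or $\psi=1$ for the middle one. This gives 4 series.

For (I5), the steps at $0$ and $\infty$ are different, and $a_1+b_1$ has a denominator prime to 3. If $\varepsilon\ge1$, the only candidate is $\gamma=-\frac12$ with the pairs $(1,2)$ and $(1,3)$. It fails the denominator condition.

If $\gamma=\frac12$, the denominator condition reads $3\mid u+v+u'+v'$. Under it, $\varphi+\varphi'=6$ holds just for $\{(1,2),(2,4)\}$ and $\{(1,3),(1,4)\}$. The equality $\psi+\psi'=3$ holds for these two, and for $\{(1,2),(1,8)\}$ and $\{(1,3),(2,6)\}$. With both orderings we get $12+4$ series. The total is $15+8+4+16=43$.

Conversely, take a series in Table \ref{t:43} and the Hauptmodul shown there. Let $\ell=1$ for $z_1$, $\ell=2$ for $z_0,z_2$, and $\ell=3$ for $z_3$. Compose the reduction of $\Gamma$ modulo $p=5$ or $7$ with the reflection representations of $G$. By Levelt's rigidity theorem \cite[Theorem 3.5]{BH}, this gives the projective monodromy of every equation of the type in question. Hence $\Gamma_1(\ell p)$ fixes the line $\CC f_j$.

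Shift the parameters so that $a_1=0$. By $N=0$ and Lemma \ref{th:generic}, $f_j(z(\tau))$ has no zeroes or poles in the upper half-plane. Up to a constant, a power of it is thus a modular unit for $\Gamma_1(\ell p)$ with a rational $q$-expansion. By Streng's theorem \cite[Theorem 1.2]{Streng}, every such unit is a constant times a product of integer powers of the $E_{\ell p,g}$. This proves Theorem \ref{th:C}. \qed

\subsection{Explicit products}

Let $\mathcal G=1/E_{5,1}$ and $\mathcal H=1/E_{5,2}$ be the Rogers--Ramanujan functions, and write $E_g=E_{14,g}$.

\begin{theorem}
Shift the last three rows of Table $\ref{t:43}$ so that $a_1=0$. Up to constant factors, their solutions $f_1,f_2,\dots$ are
\[
{\rm(K4)}:\quad\frac1{E_2E_3E_4},\quad\frac1{E_1E_4E_6},\quad\frac1{E_2E_5E_6},
\]
and, with $\ell=2$ for {\rm(S4)} and $\ell=3$ for {\rm(S6)},
\[
\mathcal G(\tau)\mathcal G(\ell\tau),\quad\mathcal H(\tau)\mathcal G(\ell\tau),\quad\mathcal G(\tau)\mathcal H(\ell\tau),\quad\mathcal H(\tau)\mathcal H(\ell\tau).
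\]
\end{theorem}
\begin{proof}
The span of $\mathcal G,\mathcal H$ is stable under $\PSL(2,\ZZ)$. Let $S$ be the matrix of $\tau\mapsto-1/\tau$ on it. The span of the four products is then stable under $\tau\mapsto\tau+1$ and $\tau\mapsto-1/(\ell\tau)$, which generate $\Gamma_0^+(\ell)$. The second map acts by $S\otimes S$ composed with the flip. This is an involution of trace $\mathrm{tr}\,S^2=2$. So the exponents at $z=1$ are at least $0,1,2,\frac12$.

The exponents at $z=0$ are visible from the products. Those at $\infty$ are distinct non-negative multiples of $1/(2\ell)$. For $\ell=2$, Lemma \ref{th:recog} applies at once. For $\ell=3$ the lower bounds sum to $6-\frac16$. Any excess at $z=1$ is an integer, so the exponents at $\infty$ are $\frac16(0,1,2,4)$. The lemma applies again.

For (K4), call the three products $p_j$. Now $b=\frac1{28}(-1,3,19)$. Define the order of $f$ at a cusp $r/c$ as the leading $q$-exponent of $f\circ g$, where $g\in\SL(2,\ZZ)$ maps $\infty$ to $r/c$. With $d=\gcd(c,14)$, the order of $E_g$ is $d^2B_2(\{rg/d\})/28$ by \cite{Yang}. So for $d=14,7,2,1$, the orders of $p_1,p_2,p_3$ are, respectively:
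\[
\text{a permutation of }b;\qquad\text{a permutation of }\tfrac12b;\qquad\text{all }-\tfrac1{28};\qquad\text{all }-\tfrac1{56}.
\]
The same holds for $f_1,f_2,f_3$ by Lemma \ref{th:generic}. Indeed, an element of $\Gamma_0^+(2)$ permutes the three eigenlines exactly when $7\mid c$, and the Fricke involution accounts for the factor $\frac12$ when $c$ is odd.

Each $p_j$ has the form $1/\big(E_{7,g}(\tau)E_{7,h}(2\tau)\big)$. The quotients $E_{7,g}/E_{7,h}$ are functions on the modular curve of level 7 \cite[\S4]{Elkies}. So both $p_j/p_k$ and $f_j/f_k$ are invariant under $\Gamma(7)\cap\Gamma_0(2)$. They acquire the same factor under $\tau\mapsto\tau+1$. Their quotient is therefore invariant under $\Gamma_1(14)$.

The cusps with $d=14$ and $d=7$ have the widths 1 and 2. The six differences $b_j-b_k$ are distinct modulo $\ZZ$. So $p_j/p_k$ and $f_j/f_k$ have equal orders at all cusps, and are proportional. Then the functions $f_j/p_j$ are proportional to each other. They have the order 0 at every cusp, so they are constant.
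\end{proof}

The first of these evaluations is formula (\ref{eq:nandi}).

\begin{remark}\rm
For algebraic $F$, the periodicity in Theorem \ref{th:C} can be dropped. Suppose that $b,c\in\QQ$ and $z^b(1-z)^cF=Cq^b\prod_m(1-q^m)^{c_m}$, with integers $c_m$ of subexponential growth. This is a modular function for a subgroup of finite index, without zeroes or poles in the upper half-plane, and with integer coefficients up to the factor $C$. By the unbounded denominators theorem \cite{CDT}, it is invariant under a congruence subgroup. The proof of Proposition \ref{th:levels} then applies unchanged, so $F$ is again in Table \ref{t:43}.
\end{remark}

\end{document}
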